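\documentclass[oneside,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Ph}{\mathcal{P}}
\newcommand{\Hor}{\mathcal{H}}
\newcommand{\Ver}{\mathcal{V}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\mi}{{\vec{i}}}
\newcommand{\mj}{{\vec{j}}}
\newcommand{\lto}{\rightsquigarrow}

\title{Finitely Dependent Processes on Planar Shifts of Finite Type and the Groupoid of Walls}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $X$ be a $\Z^2$ shift of finite type. If $X$ is the support of a stationary finitely dependent process then it is strongly irreducible. Chandgotia and Thorat asked whether strong irreducibility of a shift space is also sufficient. We prove that it is, for every $\Z^2$ shift of finite type. The proof only glues rectangles to their surroundings, so for these shifts the uniform filling property implies strong irreducibility. The process is built from a finite groupoid which records how walks in the graph of columns of $X$ can be joined.
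\end{abstract}

\maketitle

\section{Introduction}

Fix a finite alphabet $\A$. A shift of finite type (SFT) consists of the configurations in $\A^{\Z^d}$ which obey a finite list of local rules; proper colourings and domino tilings are examples. A random configuration is finitely dependent if its restrictions to any two sets are independent as soon as the sets are more than a fixed distance apart. Which local rules can be obeyed by a stationary finitely dependent configuration? The answer is delicate even for colourings. Holroyd and Liggett \cite{HL} constructed such a $4$-colouring of $\Z^d$ for every $d$, while Holroyd, Schramm and Wilson \cite{HSW} proved that there is no such $3$-colouring of $\Z^2$.

There is one evident necessary condition. The support of a finitely dependent process is strongly irreducible (SI): any two of its patterns can be glued across a gap of fixed width. Chandgotia and Thorat \cite[Section 1]{CT} asked whether every SI shift space carries a stationary finitely dependent process, and whether it is the support of one. They constructed such processes for $d=1$. In higher dimensions they answered both questions under a stronger hypothesis, the finite extension property of \cite{BMP}, and showed that the fully supported processes are then dense among the invariant measures. Simple SI shifts of finite type fail this hypothesis (Subsection \ref{subsection: randomness}).

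In this paper we answer both questions for all two-dimensional SFTs. We prove in Theorem \ref{thm: main} that a $\Z^2$ SFT is SI if and only if it is the support of a stationary finitely dependent process, and that such processes are then dense. The proof uses only the uniform filling property of Robinson and \c{S}ahin \cite{RS}, in which one of the two patterns is a rectangle and the other surrounds it. Hence uniform filling and strong irreducibility are equivalent for $\Z^2$ SFTs. To our knowledge this was not known either; see \cite{BPS} for a comparison of these conditions.

Our starting point is an idea of Chandgotia and Marcus \cite{CM}. They view a homomorphism from $\Z^2$ to a graph as a walk in a larger graph whose vertices are bi-infinite walks, so that gluing becomes a question about joining vertices of the larger graph. For four-cycle free graphs they show that gluing across a bounded gap forces the universal cover to be finite, and they then work with lifts to that cover \cite[Proposition 4.1 and Corollary 5.6]{CM}. A general SFT comes with no cover, but it still has a graph of columns. We consider periodic walks in this graph through columns which agree with prescribed periodic configurations far up and far down, and call them walls. Uniform filling leaves only finitely many classes of walls, and these form a groupoid under stacking (Proposition \ref{prop: groupoid}). The groupoid takes over the role of the finite cover: four walls can meet at a point exactly when their classes form a commuting square (Proposition \ref{prop: junctions}).

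To build the process we cut the plane into large rectangles in a finitely dependent way, fill each with a periodic configuration, and choose independently for each rectangle a random `sheet of the cover'. These choices determine the walls between the rectangles. The covering data need not be invariant under translations, but the law of the resulting walls is.

Several ingredients have predecessors. Groups attached to loops and defects in SFTs were studied by Geller and Propp \cite{GP}, Schmidt \cite{Sch} and Pivato \cite{Piv}. For graph homomorphisms the cover of \cite{CM} was extended to arbitrary graphs in \cite{GHO,CGHO}. The formal part of the proof of Proposition \ref{prop: junctions} is the calculus of connections in a double groupoid \cite{BS}. Passing from colourings to nets and then to rectangles is standard \cite{HSW,GJKS,CT}, and the independent choice of sheets generalises the usual construction of a uniform even subgraph \cite{GJ}.

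The paper is arranged as follows. Section \ref{section: setting} contains the definitions and the statement of the theorem. Sections \ref{section: walls} and \ref{section: junctions} construct the groupoid. Section \ref{section: tilings} turns labelled tilings into configurations, and shows that every configuration is a bounded number of rounds of local moves away from one of these. Section \ref{section: process} completes the proof. Our argument uses both the dimension and the finite type assumption, and the following part of the problem remains open (see Section \ref{section: further}).

\medskip
\noindent\textbf{Question:} Does the same characterisation hold for SFTs in dimension $d\geq 3$, or for $\Z^2$ shift spaces which are not of finite type?

\section{Mixing Conditions and Finite Dependence}\label{section: setting}

Elements of $\Z^2$ are called \emph{sites}. Distances are measured in the $l^\infty$ norm, and two sites are \emph{adjacent} if they differ by a standard unit vector. The shift action on $\A^{\Z^2}$ is given by $(\sigma^{\mi}x)_{\mj}=x_{\mi+\mj}$. A \emph{shift space} is a closed shift-invariant subset of $\A^{\Z^2}$, and it is an \emph{SFT} if it can be defined by forbidding finitely many finite patterns.

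A shift space $X$ is \emph{strongly irreducible} if there is a $k\geq 1$ with the following property: for all $x,y\in X$ and all $E,F\subset\Z^2$ at distance greater than $k$, there is a $z\in X$ with $z|_E=x|_E$ and $z|_F=y|_F$. It has the \emph{uniform filling property} if this holds whenever $F$ is a finite rectangle and $E$ is the set of all sites at distance greater than $k$ from $F$. In the latter case we say that $z$ is obtained by \emph{inserting} $y|_F$ into $x$.

A process indexed by $\Z^2$, or its law, is \emph{finitely dependent} if there is an $r$ such that its restrictions to any two sets at distance greater than $r$ are independent. Its \emph{support} consists of the configurations all of whose finite subpatterns have positive probability in their given positions. One process is a \emph{local function} of another if its value at each site is determined by the values of the other within a fixed distance of that site. The rule is allowed to depend on the site. A local function of a finitely dependent process and an independent i.i.d.\ process is finitely dependent.

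\begin{thm}\label{thm: main}
For a non-empty $\Z^2$ SFT $X$ the following conditions are equivalent:
\begin{enumerate}[(a)]
\item $X$ has the uniform filling property.
\item $X$ is strongly irreducible.
\item $X$ is the support of a shift-invariant finitely dependent probability measure.
\end{enumerate}
When they hold, the measures in \textup{(c)} are weak-$*$ dense among the shift-invariant probability measures on $X$.
\end{thm}

That (c) implies (b) follows from independence for finite $E$ and $F$, and from compactness in general. Clearly (b) implies (a). It remains to deduce (c) and the density statement from (a).

All of these statements are preserved by conjugacy. Passing to a higher block presentation, we may therefore assume that $X$ is defined by rules on pairs of adjacent sites. From now on $X$ is such an SFT, and it has the uniform filling property with constant $k$.

A configuration belongs to $X$ as soon as each pair of adjacent sites is copied from some element of $X$. In particular, if $x,y\in X$ agree on a column then we can \emph{paste} them there, taking $x$ on the left and $y$ on the right. The same holds for rows.

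The following fact is well known \cite{Lig,BPS}.

\begin{prop}\label{prop: periodic}
$X$ contains a configuration with finite orbit.
\end{prop}

\begin{proof}
Take $x\in X$ and insert a long piece of row $0$ of $x$ directly above itself in row $k+1$. Row $0$ is unchanged. If the piece is long enough, the resulting configuration has two columns $i<i'$ through the piece which agree in rows $0,\ldots,k+1$. The block $[i,i')\times[0,k]$ can then be repeated in both directions.
\end{proof}

Fix such a configuration $p$, and an integer $P\geq1$ such that $P\Z^2$ fixes $p$. The translates of $p$ will be called \emph{phases}. They form a finite set $\Ph$.

\section{Walls and the Graph of Columns}\label{section: walls}

Let $a,b\in\Ph$. A \emph{horizontal wall from $a$ to $b$} is a configuration $u\in X$ which agrees with $a$ on a lower half-plane, agrees with $b$ on an upper half-plane, and is fixed by some non-zero horizontal translation. Thus a wall is a periodic walk in the graph whose vertices are columns and whose arcs record which column may follow which.

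Let $u$ and $u'$ be walls from $a$ to $b$. A \emph{transition from $u$ to $u'$} is an element of $X$ which agrees with $u$ on a left half-plane, with $u'$ on a right half-plane, with $a$ on a lower half-plane and with $b$ on an upper half-plane. We write $u\lto u'$ if one exists. A transition can be translated horizontally by any common period of $u$ and $u'$. Hence transitions can be placed one after another and pasted, and $\lto$ is transitive. Two walls are \emph{equivalent} if there are transitions between them in both directions. The set of equivalence classes of walls from $a$ to $b$ is denoted by $\Hor(a,b)$.

Walls are easy to find. Suppose that $z$ is a pattern on an interval of columns which obeys the rules of $X$, agrees with $a$ below a band of $m$ rows, and agrees with $b$ above that band. Among any $P|\A|^m+1$ consecutive columns of $z$ there are two equal ones, $i<i'$, with $i\equiv i'\pmod P$. Repeating columns $i,\ldots,i'-1$ gives a wall which agrees with $z$ on column $i$. We say that this wall is \emph{extracted} from $z$.

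\begin{prop}\label{prop: finite}
For all $a,b\in\Ph$ we have $|\Hor(a,b)|\leq|\A|^{2k}$.
\end{prop}

\begin{proof}
Consider any $|\A|^{2k}+1$ walls from $a$ to $b$. Choose $T$ such that all of them agree with $a$ below row $-T$ and with $b$ above row $T$. Into each of them insert the restriction of $a$ to $\{0\}\times[-T,T]$. In the resulting configurations column $0$ is prescribed, except for $k$ sites at each end of the inserted segment. So two of them agree on column $0$. Pasting these two in either order gives transitions in both directions between the corresponding walls.
\end{proof}

A \emph{vertical wall from $a$ to $b$} is defined by exchanging the two axes, so that $a$ lies on the left and $b$ on the right. The set of classes is denoted by $\Ver(a,b)$. Everything in this section applies to vertical walls as well.

Translations permute the finitely many classes of horizontal and vertical walls. Fix a multiple $Q$ of $P$ such that $Q\Z^2$ fixes every class.

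We now define composition. Let $u_j$ be a horizontal wall from $a_{j-1}$ to $a_j$ for $1\leq j\leq r$. Translate these walls vertically by multiples of $Q$ so that they appear in this order from bottom to top, with consecutive walls separated by rows of their common phase. Pasting along these rows gives a wall from $a_0$ to $a_r$, which we call a \emph{stack}.

Each $u_j$ has transitions to and from its vertical translate by $Q$, and these differ from the phases in only finitely many rows. Once the spacings in the stack are large enough to accommodate these transitions, any one wall can be moved by $Q$ without changing the class of the stack. So all stacks of $u_1,\ldots,u_r$ with large spacings have the same class. In the same way, if $u_j\lto u_j'$ for every $j$, then the corresponding stacks with large spacings are related by $\lto$.

We therefore obtain an associative composition of classes,
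$$\Hor(b,c)\times\Hor(a,b)\longrightarrow\Hor(a,c),\qquad (u',u)\longmapsto u'u,$$
which respects $\lto$ and commutes with translations. The identity $1_a\in\Hor(a,a)$ is the class of the phase $a$ itself. We often use the same letter for a wall and its class, and write $1$ for an identity.

\begin{lemma}\label{lemma: cap}
For all $u\in\Hor(a,b)$ and $c\in\Ph$ there are $s\in\Hor(c,a)$ and $t\in\Hor(b,c)$ such that $tus=1_c$.
\end{lemma}

\begin{proof}
Represent $u$ by a wall, let $n$ be a horizontal period of it which is divisible by $P$, and put $M=n|\A|^{2k}$. Let $T$ be a large multiple of $Q$. Insert the restriction of $u$ to $[0,M]\times[-T,T]$ into $c$, and call the result $z$.

The columns $0,n,2n,\ldots,M$ of $z$ can differ only in the $k$ rows above and the $k$ rows below the rectangle. So two of them are equal. Repeating the columns between these two gives a wall $w$ from $c$ to $c$. Since $z$ agrees with $c$ outside a finite set, pasting $z$ and $w$ in either order shows that $w$ is equivalent to $c$.

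The wall $w$ is a stack of a wall $s$, the wall $u$ and a wall $t$. Both $s$ and $t$ have period at most $M$ and differ from their phases in at most $k$ consecutive rows. Up to vertical translation by multiples of $Q$, they belong to a finite set which does not depend on $T$. If $T$ was chosen large enough, the class of $w$ is therefore $tus$.
\end{proof}

\begin{prop}\label{prop: groupoid}
The sets $\Hor(a,b)$ are non-empty and form a finite groupoid with objects $\Ph$. If $u\lto u'$ then $u$ and $u'$ are equivalent.
\end{prop}

\begin{proof}
Lemma \ref{lemma: cap} applied to $1_a$ shows that $\Hor(c,a)$ is non-empty.

In a finite monoid an element with a one-sided inverse is invertible. If $u\in\Hor(a,a)$, the lemma gives $tus=1_a$ with $s,t\in\Hor(a,a)$. Then $s$ and $t$ are invertible, and hence so is $u$. Thus $\Hor(a,a)$ is a finite group. For $u\in\Hor(a,b)$ choose any $t\in\Hor(b,a)$. Both $tu$ and $ut$ are invertible, so $u$ is invertible.

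Finally suppose that $u\lto u'$, and let $g=u^{-1}u'$. Then $1\lto g$. If $n$ is the order of $g$, it follows that $g\lto g^2\lto\cdots\lto g^n=1$. Hence $g=1$.
\end{proof}

\section{Junctions}\label{section: junctions}

A \emph{junction} is an element of $X$ which agrees with horizontal walls $u$ and $u'$ on a left and a right half-plane respectively, and with vertical walls $v$ and $v'$ on a lower and an upper half-plane respectively. These four walls are its \emph{legs}. They separate four phases as follows:
$$\begin{array}{ccc} b&v'&d\\ u& &u'\\ a&v&c\end{array}
\qquad\qquad
\begin{array}{ll} u\in\Hor(a,b),&u'\in\Hor(c,d),\\ v\in\Ver(a,c),&v'\in\Ver(b,d).\end{array}$$
We say that the quadruple of classes $[u,u';v,v']$ is \emph{admissible} if it comes from a junction. We will use four rules.

\begin{enumerate}[(J1)]
\item An admissible quadruple is realised by a junction with any prescribed representatives as legs. Indeed, a transition can be pasted far out along each leg.
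\item $[u,u';1,1]$ is admissible if and only if $u=u'$, and $[1,1;v,v']$ is admissible if and only if $v=v'$. This follows from (J1) and Proposition \ref{prop: groupoid}, since a junction with phases as its two vertical legs is a transition.
\item If $[u,u';v_1,v_1']$ and $[u',u'';v_2,v_2']$ are admissible, then so is $[u,u'';v_2v_1,v_2'v_1']$. To see this, use the same wall $u'$ in both junctions. Translate the second far to the right by a multiple of $Q$ and of the period of $u'$, and paste.
\item If $[u_1,u_1';v,v']$ and $[u_2,u_2';v',v'']$ are admissible, then so is $[u_2u_1,u_2'u_1';v,v'']$. Here the second junction is placed above the first.
\end{enumerate}

\begin{prop}\label{prop: junctions}
There is an isomorphism of groupoids $\tau:\Ver\longrightarrow\Hor$, which is the identity on phases and commutes with translations, such that $[u,u';v,v']$ is admissible if and only if
\begin{equation}\label{eq: square}
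\tau(v')\,u=u'\,\tau(v).
\end{equation}
\end{prop}

\begin{proof}
We first show that a vertical wall can turn a corner. Let $v$ be a vertical wall from $a$ to $b$. By uniform filling and compactness there is a $z\in X$ which agrees with $b$ in all rows from $0$ upwards and with $v$ below row $-k$. Extract a horizontal wall from $z$ far to the left and another far to the right, and paste them to $z$. This gives a junction $[u_1,u_2;v,1_b]$ with $u_1\in\Hor(a,b)$ and $u_2\in\Hor(b,b)$. Placing $[u_2^{-1},u_2^{-1};1,1]$ above it, we find that
$$[u,1;v,1]\text{ is admissible for some }u\in\Hor(a,b).$$

Similarly, gluing $a$ below to $v$ above gives a junction $[u_3,u_4;1_a,v]$. Placing $[u_3^{-1},u_3^{-1};1,1]$ below it, we find that
$$[1,\tilde u;1,v]\text{ is admissible for some }\tilde u\in\Hor(a,b).$$
For any such $u$ and $\tilde u$, placing the first corner above the second shows that $[u,\tilde u;1,1]$ is admissible. So $u=\tilde u$ by (J2). Hence both are unique, and we call their common value $\tau(v)$. Uniqueness shows that $\tau(1)=1$ and that $\tau$ commutes with translations.

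Suppose that $[u,u';v,v']$ is admissible. Place $[\tau(v'),1;v',1]$ above it and $[1,\tau(v);1,v]$ below it. The result is $[\tau(v')u,\,u'\tau(v);1,1]$, and \eqref{eq: square} follows from (J2).

Conversely, suppose that \eqref{eq: square} holds. Placing $[1,\tau(v');1,v']$ above $[u,u;1,1]$ gives $[u,\tau(v')u;1,v']$. Placing $[u',u';1,1]$ above $[\tau(v),1;v,1]$ gives $[u'\tau(v),u';v,1]$. By \eqref{eq: square} these two can be joined using (J3), and the result is $[u,u';v,v']$.

Let $v_1$ and $v_2$ be composable. By what we have just proved, $[\tau(v_1),\tau(v_2)\tau(v_1);1,v_2]$ is admissible. Joining $[1,\tau(v_1);1,v_1]$ to its left gives $[1,\tau(v_2)\tau(v_1);1,v_2v_1]$. Thus $\tau(v_2v_1)=\tau(v_2)\tau(v_1)$.

If $\tau(v)=\tau(v')$ then $[1,1;v,v']$ is admissible, so $v=v'$. Hence $\tau$ is injective. Exchanging the axes gives an injection from $\Hor(a,b)$ to $\Ver(a,b)$ as well. Since these sets are finite, $\tau$ is bijective.
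\end{proof}

From now on we identify $\Ver$ with $\Hor$ by means of $\tau$, and denote this groupoid by $\G$.

\section{From Rectangular Tilings to Configurations}\label{section: tilings}

Consider a tiling of $\R^2$ by closed axis-parallel rectangles with corners in $\Z^2$. The corners are its \emph{vertices}. They divide the sides of the rectangles into segments, which are its \emph{edges}. We call it an \emph{$L$-tiling} if all the sides have length at most $20000L$, and every vertex is at distance at least $L$ from every edge of which it is not an endpoint. In an $L$-tiling each vertex has three or four edges, each edge has length at least $L$, and edges without a common endpoint are at distance at least $L$. We regard a tiling as a configuration by recording which unit segments lie on its edges.

We use the following theorem of Holroyd and Liggett \cite{HL}: there is a stationary proper $4$-colouring of $\Z$ whose restrictions to any two sets at distance at least $2$ are independent.

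\begin{prop}\label{prop: tiling}
For every integer $L\geq1$ there is a stationary finitely dependent $L$-tiling.
\end{prop}

\begin{proof}
Let $R=51^2L$. For each non-zero $\mj\in\Z^2$ of norm at most $25R$, put a copy of the Holroyd--Liggett colouring on each coset of $\Z\mj$, all the copies being independent. Colour each site by the tuple of colours it receives. This colouring is stationary and finitely dependent, and distinct sites within distance $25R$ have different colours. The tiling will be a local function of it which commutes with translations.

Go through the colours in a fixed order, and add a site to a set $N$ whenever no point already in $N$ is within distance $R$ of it. The points of $N$ are more than $R$ apart, and every site is within distance $R$ of $N$.

Go through the colours again, and choose for each $\mi\in N$ a site $\mi'$ within distance $R$ of $\mi$. We require each coordinate of $\mi'$ to differ by at least $L$ from the same coordinate of $\mj'$, for all previously treated $\mj\in N$ within distance $25R$ of $\mi$. There are at most $51^2$ such $\mj$, and each excludes $2L-1$ of the $2R+1$ values of a coordinate. So a choice exists, and we take the lexicographically least one.

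Through each $\mi'$ draw a horizontal and a vertical \emph{arm}, each extending a distance $4R$ on both sides. Every point of $\R^2$ is within distance $3R$ of some $\mi'$. Hence every axis-parallel ray meets a perpendicular arm at a distance between $R$ and $7R$ from its starting point. Prolong each arm at both ends, by a positive amount, until it next meets one of the original perpendicular arms. The prolonged segments extend at most $11R$ from their centres, and each ends at an interior point of a perpendicular segment.

The complementary regions thus have only right and straight angles. They are therefore rectangles, with sides at most $7R\leq20000L$. If two distinct parallel segments came within distance less than $L$, the corresponding points of $N$ would be within distance $25R$, contradicting the choice of coordinates. Every vertex lies on both a horizontal and a vertical segment, so the separation between vertices and edges follows.
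\end{proof}

Let $\T$ be an $L$-tiling. To the rectangle $C$ with lower left corner $\mi$ we assign the phase $a_C=\sigma^{-\mi}p$. A \emph{labelling} of $\T$ assigns to each edge an element of $\G(a_C,a_{C'})$, where $C$ is the rectangle below or to the left of the edge and $C'$ is the rectangle on its other side.

At each vertex the labels form a quadruple $[u,u';v,v']$. If one of the four edges is missing, its label is taken to be an identity. The labelling is \emph{flat} if $v'u=u'v$ at every vertex.

Given $g_C\in\G(p,a_C)$ for every $C$, the labels
\begin{equation}\label{eq: gauge}
g_{C'}g_C^{-1}
\end{equation}
form a flat labelling. Conversely, every flat labelling has this form. Choose $g_C$ for one rectangle and propagate it across edges. The result does not depend on the path, because the labelling is flat and the plane is simply connected.

\begin{prop}\label{prop: standard}
There is a $T$ such that the following holds for all $L>4T+4$. To each $L$-tiling $\T$ with a flat labelling $\lambda$ one can assign a configuration $\Phi(\T,\lambda)\in X$, by a local rule which commutes with translations. It agrees with $a_C$ at the sites of $C$ at distance greater than $T$ from the boundary of $C$.
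\end{prop}

\begin{proof}
For every $g\in\G$ fix a horizontal and a vertical wall representing $g$. Let $e$ be an edge with label $g$, and let $\mi$ be its left or lower endpoint. Take the representative of $\sigma^{\mi}g$ parallel to $e$, apply $\sigma^{-\mi}$ to it, and call the result $u_e$. This is a wall of class $g$.

If either endpoint of $e$ is moved to the origin, $u_e$ becomes a translate of one of the representatives along its own direction. There are finitely many such translates, since walls are periodic. For a missing edge we use the phase itself as the leg. Thus the quadruples of walls seen from a vertex range over a finite set which does not depend on $L$.

For each of these quadruples which satisfies \eqref{eq: square}, fix a junction with exactly these legs. This is possible by Proposition \ref{prop: junctions} and (J1). Choose $T\geq1$ so that every representative agrees with its phases at distance greater than $T$ from its axis, and every chosen junction agrees with its legs on the four half-planes beyond the box $[-T,T]^2$.

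Define $\Phi(\T,\lambda)$ as follows. Within distance $T$ of a vertex, use the chosen junction translated to that vertex. At the remaining sites within distance $T$ of an edge $e$, use $u_e$. At the remaining sites of a rectangle $C$, use $a_C$. Since $L>4T+4$, this is unambiguous. The configuration agrees with the junction up to distance $T+1$ from each vertex, and every other pair of adjacent sites is copied from a single wall or phase. So it belongs to $X$.
\end{proof}

A \emph{move} replaces an element of $X$ by another which differs from it only on a finite set, the \emph{domain} of the move. A \emph{round} consists of simultaneous moves whose domains are pairwise disjoint and non-adjacent. Any subfamily of the moves in a round produces an element of $X$, and a round can be undone by a round with the same domains.

\begin{prop}\label{prop: three rounds}
Let $L$ be sufficiently large. For every $x\in X$ and every $L$-tiling $\T$ there is a flat labelling $\lambda$ such that $x$ can be changed into $\Phi(\T,\lambda)$ in three rounds, with all domains of diameter at most $20000L$.
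\end{prop}

\begin{proof}
The three rounds deal with the rectangles, the edges and the vertices.

\smallskip
\noindent\textbf{The first round:} In each rectangle $C$, insert $a_C$ on the sites at distance at least $k+1$ from the boundary of $C$. This changes only interior sites of $C$, so these moves form a round. Call the result $x^1$.

\smallskip
\noindent\textbf{The second round:} Consider a horizontal edge $e$; vertical edges are treated in the same way. Translate so that $e$ runs from $(0,0)$ to $(n,0)$, and let $a$ and $b$ be the phases below and above it. On columns $k+1,\ldots,n-k-1$, let $z$ agree with $x^1$ in rows $-k,\ldots,k$, with $a$ below these rows and with $b$ above them. Then $z$ obeys the rules of $X$, and it agrees with $x^1$ in all rows at distance less than $L-k$ from row $0$.

Extract a wall $u^-$ from the first $P|\A|^{2k+1}+1$ columns of $z$, and a wall $u^+$ from the last $P|\A|^{2k+1}+1$ columns. Let $i^-$ and $i^+$ be columns in these two ranges on which they agree with $z$. Pasting gives a transition from $u^-$ to $u^+$. By Proposition \ref{prop: groupoid} these walls have the same class. We take this class as the label of $e$, and define $u_e$ from it as in the proof of Proposition \ref{prop: standard}.

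Seen from the left endpoint of $e$, the pair $(u^-,u_e)$ belongs to a finite set which does not depend on $L$. Fix a transition from $u^-$ to $u_e$ for each such pair. After translating it to the right by a bounded amount, we may assume that it agrees with $u^-$ up to column $i^-$, and that beyond this column it differs from $z$ only in the cone $\{(i,j):i\geq|j|+2\}$. Choose a transition from $u_e$ to $u^+$ near the right endpoint in the same way.

Between columns $i^-$ and $i^+$, replace $z$ by the first transition, then $u_e$, then the second transition. There is a $T'\geq T+k$, independent of $L$, such that the changes lie within distance $T'$ of $e$, and the new pattern agrees with $u_e$ on columns $T'+1,\ldots,n-T'-1$. For large $L$ the same changes can be made in $x^1$.

The domains belonging to edges with a common endpoint lie in non-adjacent cones. The domains belonging to other pairs of edges are far apart. So these moves form a round. Call the result $x^2$.

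\smallskip
\noindent\textbf{The third round:} Outside the boxes of radius $T'$ around the vertices, $x^2$ is made of the walls $u_e$ and the phases $a_C$. Take the pattern around a vertex and prolong its legs to infinity. This gives a junction, so the labelling $\lambda$ is flat by Proposition \ref{prop: junctions}. Thus $\Phi(\T,\lambda)$ is defined, and it agrees with $x^2$ outside these boxes. Replacing the contents of the boxes is the last round.
\end{proof}

\section{The Finitely Dependent Process}\label{section: process}

\begin{proof}[Proof of Theorem \ref{thm: main}]
We have to prove (c) and the density statement. Take $L$ large enough for Propositions \ref{prop: standard} and \ref{prop: three rounds}, and let $\T$ be the random $L$-tiling of Proposition \ref{prop: tiling}.

\smallskip
\noindent\textbf{A process on $X$:} Given $\T$, choose $g_C$ uniformly from $\G(p,a_C)$, independently for each rectangle $C$. Let $\lambda$ be the flat labelling \eqref{eq: gauge}, and let $\mu_0$ be the law of $\Phi(\T,\lambda)$.

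Each $g_C$ can be generated from a uniform random variable attached to the lower left corner of $C$. So $\Phi(\T,\lambda)$ is a local function of $\T$ and an independent i.i.d.\ process. Hence $\mu_0$ is finitely dependent.

The construction used the base phase $p$, which is not fixed by translations. However, the law of $\lambda$ given $\T$ does not depend on the base. Let $p'$ be another phase and fix $h\in\G(p',p)$. The elements $g_Ch$ are independent and uniform in $\G(p',a_C)$, and they give the same labels \eqref{eq: gauge}. Translating the whole construction by $\sigma^{\mi}$ gives the construction for the translated tiling with base $\sigma^{\mi}p$. Since $\T$ is stationary, so is $(\T,\lambda)$. Hence $\mu_0$ is shift-invariant.

Fix a tiling $\T_0$ in the support of $\T$. Every flat labelling $\lambda_0$ of $\T_0$ has the form \eqref{eq: gauge}, and any finitely many values of the $g_C$ have positive probability. Therefore $\Phi(\T_0,\lambda_0)$ lies in the support of $\mu_0$. By Proposition \ref{prop: three rounds}, every $x\in X$ can be reached from the support of $\mu_0$ in three rounds, with domains of diameter at most $\rho:=20000L$.

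\smallskip
\noindent\textbf{Full support:} Fix $0<\varepsilon<1$ and consider the following random \emph{update} of an element of $X$. Each site is independently active with probability $\varepsilon$. For each active site with no other active site within distance $2\rho+2$, resample the box of radius $\rho$ around it, uniformly among the patterns compatible with the symbols adjacent to the box. These boxes are disjoint and non-adjacent, so the result is in $X$. An update preserves shift-invariance and finite dependence.

Suppose that $y$ is in the support of a measure on $X$. Suppose also that $y'$ is obtained from $y$ by moves inside boxes of radius $\rho$ whose centres are more than $2\rho+2$ apart. On any finite window, an update performs exactly these moves with positive probability. So $y'$ is in the support of the updated measure.

Now take a round with domains of diameter at most $\rho$, and choose a site in each domain as its centre. Sorting the centres by their residues modulo $(2\rho+3)\Z^2$ splits the round into $(2\rho+3)^2$ families of the kind just considered. Hence after $3(2\rho+3)^2$ independent updates, $\mu_0$ becomes a shift-invariant finitely dependent measure with support $X$. This proves (c).

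\smallskip
\noindent\textbf{Density:} Let $\nu$ be a shift-invariant probability measure on $X$, and let $W\subset\Z^2$ be finite. Before the updates we add one step. In each rectangle $C$, insert an independent sample of $\nu$ on the sites at distance greater than $T+k+1$ from the boundary of $C$. The insertion takes place inside the phase $a_C$, so the filling can be chosen by a local rule which commutes with translations. The new measure $\mu_1$ is shift-invariant and finitely dependent.

All the sides of the rectangles have length at least $L$, and $T$ does not depend on $L$. By stationarity, $W$ lies inside a single inserted sample with probability $1-O(1/L)$. So the marginal of $\mu_1$ on $W$ tends to that of $\nu$ as $L\to\infty$.

The added step is itself a round. Hence every $x\in X$ can be reached from the support of $\mu_1$ in four rounds, and $4(2\rho+3)^2$ updates give a measure with support $X$. For fixed $L$, the probability that these updates change a symbol in $W$ tends to $0$ with $\varepsilon$. Taking first $L$ large and then $\varepsilon$ small completes the proof.
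\end{proof}

\subsection{Why Must the Labelling Be Random?}\label{subsection: randomness}

Let $X_{odd}$ be the set of subgraphs of $\Z^2$ in which every site has odd degree. It is an SFT once each site records the edges to its right and above it.

It has the uniform filling property. Let $x,y\in X_{odd}$, and let $F\subset F'$ be rectangles with $F'\setminus F$ a frame of width $2$. Keep the edges of $y$ which meet $F$, and the edges of $x$ which meet the complement of $F'$. The number of kept edges leaving $F$ has the parity of $|F|$, and the number leaving $F'$ has the parity of $|F'|$. So the number of sites in the frame whose degree is still even is even. Since the frame is connected, these sites can be corrected using edges inside it.

The finite extension property asks for a finite forbidden list and a margin such that every pattern which extends by that margin without creating a forbidden pattern occurs in the shift space. It fails for $X_{odd}$. Take a subgraph in which only the origin has even degree, and restrict it to a large annulus around the origin. This pattern extends by any prescribed margin, but the parity of the edges leaving the hole prevents it from occurring in $X_{odd}$. So the theorem of \cite{CT} does not apply here.

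In this example a flat labelling cannot be chosen by a deterministic rule which commutes with translations. For large odd $n$, such a rule could be applied to the grid of $n\times n$ squares. Proposition \ref{prop: standard} would then give a subgraph of the $n\times n$ torus with all degrees odd, which is impossible since $n^2$ is odd. For $X_{odd}$ itself there is a familiar finitely dependent process: start from a fixed perfect matching, and add modulo $2$ the boundaries of independently and uniformly chosen unit squares. The choice of the $g_C$ is the analogue of this for a general SFT.

\section{Further Directions}\label{section: further}

\subsection{Higher dimensions}\hfill

Our walls separate periodic configurations, and Proposition \ref{prop: periodic} is special to the plane. In addition, a wall in $\Z^3$ is itself two-dimensional, so it cannot be made periodic by repeating a column.

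\medskip
\noindent\textbf{Question:} Does the uniform filling property imply strong irreducibility for $\Z^3$ SFTs?

\subsection{Shift spaces which are not of finite type}\hfill

Hochman \cite{Hoc} constructed SI $\Z^2$ shift spaces without periodic points, so a different approach is needed in general. The following special case would characterise the planar SFTs which carry some stationary finitely dependent process, not necessarily of full support.

\medskip
\noindent\textbf{Question:} If a $\Z^2$ SFT contains a non-empty SI shift space, does it carry a stationary finitely dependent process?

\subsection{The range of dependence}\hfill

The constants in Section \ref{section: tilings} come from choosing representatives in finite sets, and we have not estimated them.

\medskip
\noindent\textbf{Question:} For a nearest neighbour $\Z^2$ SFT with uniform filling constant $k$, how large must the SI distance and the range of dependence be in terms of $k$ and $|\A|$?

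\begin{thebibliography}{99}

\bibitem{BPS}
M.~Boyle, R.~Pavlov and M.~Schraudner.
Multidimensional sofic shifts without separation and their factors.
\emph{Trans. Amer. Math. Soc.}, 362(9):4617--4653, 2010.

\bibitem{BMP}
R.~Brice\~no, K.~McGoff and R.~Pavlov.
Factoring onto $\Z^d$ subshifts with the finite extension property.
\emph{Proc. Amer. Math. Soc.}, 146:5129--5140, 2018.

\bibitem{BS}
R.~Brown and C.~B. Spencer.
Double groupoids and crossed modules.
\emph{Cahiers Topologie G\'eom. Diff\'erentielle}, 17:343--362, 1976.

\bibitem{CGHO}
N.~Chandgotia, S.~Gangloff, B.~Hellouin de Menibus and P.~Oprocha.
On the cohomology of homshifts.
arXiv:2510.11969, 2025.

\bibitem{CM}
N.~Chandgotia and B.~Marcus.
Mixing properties for hom-shifts and the distance between walks on associated graphs.
arXiv:1607.08357, 2016.

\bibitem{CT}
N.~Chandgotia and A.~Thorat.
Finitely dependent processes on subshifts.
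arXiv:2605.02226, 2026.

\bibitem{GHO}
S.~Gangloff, B.~Hellouin de Menibus and P.~Oprocha.
Short-range and long-range order: a transition in block-gluing behavior in Hom shifts.
arXiv:2211.04075, 2022.

\bibitem{GJKS}
S.~Gao, S.~Jackson, E.~Krohne and B.~Seward.
Continuous combinatorics of abelian group actions.
arXiv:1803.03872, 2018.

\bibitem{GP}
W.~Geller and J.~Propp.
The projective fundamental group of a $\Z^2$-shift.
\emph{Ergodic Theory Dynam. Systems}, 15:1091--1118, 1995.

\bibitem{GJ}
G.~Grimmett and S.~Janson.
Random even graphs.
\emph{Electron. J. Combin.}, 16:R46, 2009.

\bibitem{Hoc}
M.~Hochman.
Irreducibility and periodicity in $\Z^2$ symbolic systems.
Preprint, 2024.

\bibitem{HL}
A.~E. Holroyd and T.~M. Liggett.
Finitely dependent coloring.
\emph{Forum Math. Pi}, 4:e9, 2016.

\bibitem{HSW}
A.~E. Holroyd, O.~Schramm and D.~B. Wilson.
Finitary coloring.
\emph{Ann. Probab.}, 45:2867--2898, 2017.

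\bibitem{Lig}
S.~J. Lightwood.
Morphisms from non-periodic $\Z^2$ subshifts I: constructing embeddings from homomorphisms.
\emph{Ergodic Theory Dynam. Systems}, 23:587--609, 2003.

\bibitem{Piv}
M.~Pivato.
Algebraic invariants for crystallographic defects in cellular automata.
\emph{Ergodic Theory Dynam. Systems}, 27:199--240, 2007.

\bibitem{RS}
E.~A. Robinson, Jr. and A.~A. \c{S}ahin.
Modeling ergodic, measure preserving actions on $\Z^d$ shifts of finite type.
\emph{Monatsh. Math.}, 132:237--253, 2001.

\bibitem{Sch}
K.~Schmidt.
The cohomology of higher-dimensional shifts of finite type.
\emph{Pacific J. Math.}, 170(1):237--269, 1995.

\end{thebibliography}

\end{document}
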